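# A Truly Sublogarithmic Algorithm for Minimum Spanning Trees in the Broadcast Congested Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm for minimum spanning forests in the broadcast congested clique with **truly sublogarithmic** round complexity. On any $n$-vertex graph it ends, with high probability, after $O(\log^{2/3} n)$ rounds in which each vertex broadcasts $O(\log n)$ bits.

The best previous bound for this problem was the $O(\log n)$ rounds of Borůvka's algorithm. Even for connectivity, the record was $O(\log n/\log\log n)$ rounds [Jurdziński–Nowicki; 2017]. We improve both bounds by a polynomial factor.

The algorithm has two steps, resembling those that Assadi and Shah [ITCS 2022] devised for matchings in dynamic streams. First, a few edges per vertex reduce the input to a sparse instance. Second, we solve that instance by sketching whole neighborhoods and letting the decoder choose afterwards which neighbors to disregard. This avoids the overhead of $L_0$-samplers, which in this model would exceed the entire round budget.

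## 1 Introduction

We consider the minimum spanning forest (MSF) problem in the *broadcast congested clique* [DKO14]. Each vertex of a weighted graph is a processor that knows its incident edges. In each round, every vertex sends one $O(\log n)$-bit message, and everybody receives it. The goal is for all vertices to learn the MSF in few rounds.

If a vertex may send different messages to different recipients, the problem is fully understood. The $O(\log\log n)$ rounds of [LPPP05] were improved to $O(\log\log\log n)$ [HPP+15], to $O(\log^* n)$ [GP16], and finally to $O(1)$ [JN18, Now21]. These algorithms route many edges or sketches to a few processors, which the broadcast model does not allow.

With broadcasts, much less is known. Borůvka's algorithm takes $O(\log n)$ rounds, and to our knowledge no faster MSF algorithm was known. For the easier problem of connectivity, Jurdziński and Nowicki [JN17] obtained $O(\log n/\log\log n)$ rounds. Fewer rounds are possible with longer messages:

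- One round with $O(\log^3 n)$ bits suffices for connectivity [AGM12], and this length is optimal [NY19, Yu21].
- Deterministically, $r$ rounds with $O(n^{1/r}\log n)$ bits suffice [MT16].

Splitting these messages into $O(\log n)$-bit pieces is slower than running Borůvka's algorithm. The lower bounds of [PP19] give $\Omega(\log n)$ rounds for one-bit messages, which is only $\Omega(1)$ rounds at the standard bandwidth.

This leaves a basic question open: *can an MSF be found in $o(\log n)$ broadcast rounds, and can even connectivity be decided in $\log^{1-\Omega(1)} n$ rounds?* The answer to both parts is yes.

> **Main Result** (Formalized in Theorem 1). A minimum spanning forest can be computed in the broadcast congested clique in $O(\log^{2/3} n)$ rounds with high probability.

The algorithm is randomized, whereas the two algorithms it improves on are deterministic. It needs only private coins, runs in polynomial local time, and never returns a wrong answer. We do not prove that the exponent $2/3$ is optimal.

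**Recovering neighborhoods in bulk.** The usual sketching tool for spanning forests is the $L_0$-sampler. One sampler takes $\Theta(\log^2 n)$ bits, so broadcasting it already costs $\Theta(\log n)$ rounds.

Assadi and Shah [AS22] met the same overhead for matchings in dynamic streams. They first use sampling to either solve the problem or expose a sparse induced subgraph. They then recover that subgraph by *sparse-neighborhood recovery*: a neighborhood is sketched in advance, a set $T$ is supplied only at decoding time, and only neighbors outside $T$ cost $\Theta(\log n)$ bits each.

Our recovery step resembles theirs, with $T$ being the set of vertices decoded so far. In [AS22], each element of $T$ still costs $O(1)$ bits. Here it costs nothing, because the other endpoint of the edge has already reported it. That cancellation is due to Becker et al. [BMN+11] (see also [MT16]). Holm et al. [HKT+19] also combined sampling with sparse recovery, in a one-round spanning forest protocol with $O(\sqrt n\log n)$-bit messages.

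**Isolating the sparse instances.** Our first main lemma (Lemma 4.1) reduces any weighted graph to one of maximum degree $\mathrm{poly}(\Delta\log n)$ in $O(\log n/\log\Delta)$ rounds. It combines lists of light edges, as in [LPPP05], with a weighted version of the linking rule of [JN17]. This alone bounds only the number of *clusters* to which a vertex points. A new hub-removal procedure, applied once in each direction, turns that into a bound on actual degrees.

Our second main lemma (Lemma 4.2) solves graphs of maximum degree $D$ in $O(\log D\cdot\log(D\log n))$ rounds, compared with $O(D)$ rounds for listing all edges. It repeatedly samples edges, recovers the sample, and discards the edges that the sample rules out, as in [KKT95]. We show that each repetition halves the density of *every* large connected set at once. Small sets may stay dense. As in shattering arguments [BEPS16], we finish those separately.

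**Why $\log^{2/3} n$?** Up to lower-order terms, the two lemmas cost $\log n/\log\Delta$ and $\log^2\Delta$ rounds. These balance at $\log\Delta=\log^{1/3}n$.

## 2 Preliminaries

**Notation.** The input is a simple graph $G=(V,E)$ with $V=[n]$ and positive integer weights $w(e)\le\mathrm{poly}(n)$. We break ties by endpoint names, so all weights are distinct. An edge is then in $\mathrm{MSF}(G)$ if and only if no path of lighter edges joins its endpoints.

A *word* is $O(\log n)$ bits, $\log$ is base 2, and $n$ is sufficiently large. "With high probability" means with probability at least $1-n^{-8}$.

### 2.1 The Broadcast Congested Clique

**Definition 2.1** (Model). Every vertex initially knows $n$, its own name, and the names of its neighbors with the corresponding edge weights. It has private random bits. In each synchronous round, it broadcasts one word to all vertices. Information is *public* if every vertex can compute it from the broadcasts.

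Our algorithms maintain a growing public set $K\subseteq E$ of *known* edges, with their weights. To *reveal* an edge means to broadcast it and add it to $K$.

**Definition 2.2** (Settled and alive edges). Write $u\sim_\lambda v$ if $u=v$ or a path of known edges, each of weight at most $\lambda$, joins $u$ and $v$. An edge $e=uv$ is *settled* if $u\sim_{w(e)}v$, and *alive* otherwise.

For each $\lambda$, the relation $\sim_\lambda$ is an equivalence relation, and it only grows with $\lambda$ and with $K$. In particular, known edges are settled and settled edges stay settled. Both endpoints of an edge can tell whether it is alive.

**Proposition 2.3.** *If no edge is alive, then $\mathrm{MSF}(G)=\mathrm{MSF}(K)$.*

*Proof.* No path of lighter edges joins the endpoints of an edge of $\mathrm{MSF}(G)$. Such an edge can therefore be settled only by being known. Hence $\mathrm{MSF}(G)\subseteq K\subseteq E$. ∎

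### 2.2 Standard Toolkit

**Proposition 2.4** (Sparse recovery). *Let $q>n$ be prime. Any $y\in\mathbb F_q^n$ with at most $\kappa$ nonzero entries can be computed in polynomial time from the $2\kappa$ sums $\sum_{u=1}^n y_u u^j$, for $0\le j<2\kappa$.*

This is syndrome decoding of Reed–Solomon codes. We call these sums the *sketch* of $y$. The sketch is linear in $y$.

**Proposition 2.5** (Borůvka). *Let $R$ be a subgraph of $G$ in which each vertex knows its incident edges. If all components of $R$ have at most $m$ vertices, then $\lceil\log m\rceil$ rounds suffice to make $\mathrm{MSF}(R)$ known, and hence to settle all edges of $R$.*

In each round, every vertex reveals its lightest edge of $R$ that leaves its current fragment. Every fragment then merges along its lightest outgoing edge.

### 2.3 Probabilistic Tools

**Proposition 2.6** (Public sampling). *Let $k\geq 1$ be an integer, and let $p\ge n^{-2}$ be a power of $1/2$ (possibly $1$). In $O(k)$ rounds, the vertices can choose a public set of vertex pairs that contains each pair with probability $p$, with $10kn$-wise independence.*

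*Proof.* Identify the pairs with distinct elements of $\mathbb F_{2^r}$, where $r=\lceil2\log n\rceil$. Each vertex broadcasts $10k$ random field elements. Together these are the coefficients of a random polynomial $h$ of degree less than $10kn$. Choose the pair $e$ if the first $\log(1/p)$ bits of $h(e)$ are zero. ∎

**Proposition 2.7** (Tail bounds). *Let $X$ be a sum of $\ell$ Bernoulli$(p)$ variables that are $t$-wise independent, and let $\mu>0$ satisfy $t\ge8\mu+2$.*

1. *If $p\ell\le\mu$, then $\Pr(X\ge8\mu)\le e^{-8\mu}$.*
2. *If $p\ell=\mu$, then $\Pr(X=0)\le2e^{-\mu}$.*

*Proof.* Let $s_j=\binom\ell jp^j$. For $j\ge8\mu$ we have $s_j\le(e\mu/j)^j\le e^{-j}$. The first part is a union bound over sets of $\lceil8\mu\rceil$ variables.

For the second part, take an even $j\in[8\mu,8\mu+2)$. The Bonferroni inequalities give $\Pr(X=0)\le\sum_{i\le j}(-1)^is_i$. Applied to fully independent variables, they give $\sum_{i\le j+1}(-1)^is_i\le(1-p)^\ell$. Hence $\Pr(X=0)\le e^{-\mu}+s_{j+1}\le2e^{-\mu}$. ∎

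**Proposition 2.8.** *An $n$-vertex graph of maximum degree at most $D$ has at most $nD^{2m}$ connected vertex sets of size $m$.*

*Proof.* Each such set is the vertex set of a walk with $2(m-1)$ steps, namely a tour of a spanning tree. ∎

## 3 New Broadcast Toolkit

We need two primitives. The first settles a subgraph that is sparse on all large connected sets. The second removes vertices of high in-degree from an oriented graph.

### 3.1 Sparse-Neighborhood Recovery

**Problem 1.** We are given public integers $\kappa,m$ and a subgraph $R$ of $G$ in which each vertex knows its incident edges. We are promised that every set $S$ that is connected in $R$ and has $|S|\ge m$ contains at most $\kappa|S|/2$ edges of $R$. The goal is to settle all edges of $R$.

The promise does not bound degrees, and it says nothing about small sets.

**Lemma 3.1.** *Problem 1 can be solved deterministically in $O(\kappa+\log m)$ rounds. Even when the promise fails, only true edges are added to $K$.*

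Fix a public prime $q\le \mathrm{poly}(n)$ larger than $n$ and all weights. For each vertex $v$, define $y^v\in\mathbb F_q^n$ by $y^v_u=w(uv)$ if $uv\in R$, and $y^v_u=0$ otherwise.

> **Algorithm 1.** Recovering a subgraph $R$.
>
> **Sketching:** Each vertex $v$ broadcasts $\deg_R(v)$ and the sketch of $y^v$ with parameter $\kappa$.
>
> **Recovery** (done locally, in the same way by all vertices): Start with $T=\emptyset$. While some $v\notin T$ has at most $\kappa$ neighbors in $R$ outside $T$:
> 1. Subtract the edges between $v$ and $T$ from the sketch of $y^v$.
> 2. Decode the remaining edges of $v$, add them to $K$, and add $v$ to $T$.
>
> **Cleanup:** Run $\lceil\log m\rceil$ rounds of Borůvka's algorithm on $R[U]$, where $U=V\setminus T$.

*Proof of Lemma 3.1.* Throughout the recovery, all edges of $R$ incident to $T$ have been decoded correctly. Indeed, given this invariant, the broadcast degree determines exactly how many neighbors $v$ has outside $T$. If there are at most $\kappa$, then linearity and Proposition 2.4 recover them with their weights. None of this uses the promise.

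When the loop ends, all edges of $R$ outside $R[U]$ are known, and every vertex of $R[U]$ has degree greater than $\kappa$. Each component $S$ of $R[U]$ therefore contains more than $\kappa|S|/2$ edges. By the promise, $|S|<m$. The set $U$ is public, so Proposition 2.5 applies and settles $R[U]$.

Sketching takes $2\kappa+1$ rounds and cleanup takes $\lceil\log m\rceil$ rounds. ∎

### 3.2 Hub Removal

A vertex may have many edges into one cluster. The next problem treats such edges as a single item by giving them a common label.

**Problem 2.** We are given a public integer $d\ge2$ and a public set of at most $n^2$ labels, called *ports*. Each port $z$ has a public *anchor* vertex $\mathrm{anc}(z)$. Each alive edge $e$ has a tail, a head and a port $z(e)$, and both endpoints know all three. We are promised that:

- (i) $\mathrm{head}(e)\sim_{w(e)}\mathrm{anc}(z(e))$ for every alive edge $e$;
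- (ii) the alive edges with any given tail use at most $d$ ports;
- (iii) each vertex $x$ has a public list of at most $\log n+1$ ports, which includes the ports of all alive edges with head $x$.

A port is a *hub* if some vertex is the head of at least $d^2$ alive edges with that port. The goal is to settle enough edges that no hub remains.

**Lemma 3.2.** *Problem 2 can be solved in $O(\lceil\log n/\log d\rceil)$ rounds with probability at least $1-n^{-10}$.*

> **Algorithm 2.** Hub removal. Repeat $\lceil12\log n/\log d\rceil$ times:
>
> 1. Each vertex broadcasts one bit per port on its list, saying whether it is the head of at least $d^2$ alive edges with that port. This makes the set $H$ of hubs public.
> 2. For each $z\in H$, each vertex $v$ takes its lightest alive edge with tail $v$ and port $z$, if there is one. This edge is its *representative* for $z$. Let $Q_v$ be the set of representatives of $v$.
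> 3. If $Q_v\neq\emptyset$, then $v$ reveals the lightest edge $f_v$ of $Q_v$. If $|Q_v|\ge2$, it also reveals a uniformly random $g_v\in Q_v\setminus\{f_v\}$.

Each iteration takes $O(1)$ rounds. The promises persist, and the set of hubs only shrinks. Fix the state at the start of one iteration. We first show that it suffices to track representatives.

**Claim 3.3.** *If the representative of $v$ for $z$ becomes settled, then so does every alive edge with tail $v$ and port $z$.*

*Proof.* Let $e_0$ be the representative and $e$ another such edge, so $w(e_0)\le w(e)$. By promise (i),
$$v\sim_{w(e_0)}\mathrm{head}(e_0)\sim_{w(e_0)}\mathrm{anc}(z)\sim_{w(e)}\mathrm{head}(e).$$
Hence $e$ is settled. ∎

The next claim adapts Chan's backward analysis [Cha98] of the sampling lemma of [KKT95]. Because $f_v$ is revealed, the bound does not depend on the number of tails.

**Claim 3.4.** *The expected number of representatives that are alive after the iteration is at most $d|H|$.*

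*Proof.* Build an auxiliary bipartite graph. It has one node for each $v$ with $Q_v\ne\emptyset$ and a separate node for each hub. Each $e\in Q_v$ joins $v$ to $z(e)$ and keeps its weight. Let $\Gamma$ be the subgraph formed by the edges $f_v$ and $g_v$, and let $F=\mathrm{MSF}(\Gamma)$.

Each $f_v$ is the lightest edge at its node $v$, so it lies in $F$. A forest has no more edges than nodes. Thus at most $|H|$ of the edges $g_v$ lie in $F$.

Call $e\in Q_v\setminus\{f_v\}$ *blocked* if a path of lighter edges in $\Gamma-g_v$ joins its two nodes. Let $b_v$ be the number of edges in $Q_v\setminus\{f_v\}$ that are not blocked. Being blocked depends only on the choices of the other vertices. Moreover, $g_v\in F$ exactly when $g_v$ is not blocked. Since $|Q_v|\le d$, conditioning on the other choices gives $\Pr(g_v\in F)\ge\mathbb E[b_v]/d$. Summing over $v$ yields
$$\mathbb E\Big[\sum_v b_v\Big]\le d|H|.$$

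It remains to see that a blocked edge $e\in Q_v$ is settled. Every edge $e'$ on its blocking path is known and lighter than $e$. By promise (i), $\mathrm{tail}(e')\sim_{w(e)}\mathrm{anc}(z(e'))$. Chaining these relations along the path gives
$$v\sim_{w(e)}\mathrm{anc}(z(e))\sim_{w(e)}\mathrm{head}(e).$$
The edges $f_v$ are known, so at most $\sum_vb_v$ representatives stay alive. ∎

*Proof of Lemma 3.2.* Let $H'\subseteq H$ be the hubs after the iteration. Each $z\in H'$ has $d^2$ alive edges with a common head. These have distinct tails because $G$ is simple. By Claim 3.3, at least $d^2$ representatives for $z$ are alive. Claim 3.4 now gives $\mathbb E|H'|\le|H|/d$.

After all iterations, the expected number of hubs is at most $n^2\cdot n^{-12}$. Markov's inequality finishes the proof. ∎

## 4 Main Result and Setup

**Theorem 1.** *There is a private-coin algorithm in the broadcast congested clique that always makes $\mathrm{MSF}(G)$ public and, with high probability, terminates in $O(\log^{2/3}n)$ rounds. All local computation takes polynomial time.*

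The theorem rests on two lemmas. The first reduces an arbitrary input to a sparse one.

> **Lemma 4.1** (Settle-Or-Sparsify Lemma). Let $2\le\Delta\le n$ be an integer and let $L=\lfloor\log n/\log\Delta\rfloor+1$. There is an $O(L)$-round algorithm after which, with probability at least $1-2n^{-10}$, every vertex has at most $2\Delta^4L^6$ alive edges.

The second handles the instances that remain.

> **Lemma 4.2** (Algorithm for the Sparse Case). Suppose every vertex has at most $D$ alive edges, for a public $D$ with $2\le D\le n$. There is an algorithm with $O(\log D\cdot(\log D+\log\log n))$ rounds that settles all edges with probability at least $1-n^{-9}$.

We prove Lemma 4.2 in Section 5 and Lemma 4.1 in Section 6.

*Proof of Theorem 1.* Run Lemma 4.1 with $\Delta=2^{\lceil\log^{1/3}n\rceil}$, so that $L=O(\log^{2/3}n)$. Then run Lemma 4.2 with $D=\min\{n,2\Delta^4L^6\}$, so that $\log D=O(\log^{1/3}n)$. Both steps take $O(\log^{2/3}n)$ rounds, and with high probability no edge is alive afterwards.

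In one more round, each vertex announces whether it has an alive edge. If none does, all vertices output $\mathrm{MSF}(K)$. Otherwise they run Borůvka's algorithm on $G$. Only true edges ever enter $K$, so Proposition 2.3 shows that the output is always correct. Every local step in Algorithms 1–4 takes polynomial time. ∎

**Corollary 4.3.** *With high probability:*

1. *Connected components and bipartiteness can be computed in $O(\log^{2/3}n)$ rounds.*
2. *With one-bit messages, an MSF can be computed in $O(\log^{5/3}n)$ rounds.*
3. *If $G$ has maximum degree $\mathrm{polylog}(n)$, an MSF can be computed in $O((\log\log n)^2)$ rounds.*

*Proof.* A spanning forest gives the components. A graph is bipartite exactly when its bipartite double cover has twice as many components, and each vertex can simulate its two copies in the cover. For the second part, send each word bit by bit. For the third, broadcast the degrees and apply Lemma 4.2 directly. ∎

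## 5 Main Algorithm: Handling the Sparse Case

This section proves Lemma 4.2. Let $G_0$ be the graph of edges that are alive at the start. Call a vertex set *large* if it is connected in $G_0$ and has at least $m_0:=\lceil\log n\rceil$ vertices. We say that the current state is *$a$-sparse* if every large set $S$ contains at most $a|S|$ alive edges.

The algorithm halves $a$ in each iteration. It never needs to know the large sets.

### 5.1 The Algorithm

> **Algorithm 3.** The algorithm of Lemma 4.2.
>
> **Parameters:** Let $k$ be the least power of two with $k\ge8\ln D+40$. Let $a_0$ be the least power of two with $a_0\ge\max\{D,k\}$.
>
> For $a=a_0,\ a_0/2,\ \dots,\ k$:
> 1. Use Proposition 2.6, with fresh randomness, to sample pairs with probability $p=k/a$.
> 2. Let $R$ be the set of sampled pairs that are alive edges.
> 3. Run Algorithm 1 on $R$ with $\kappa=16k$ and $m=m_0$.

Both endpoints of an edge know whether it is in $R$, as Algorithm 1 requires. There are $O(\log D)$ iterations, each taking $O(k+\log m_0)=O(\log D+\log\log n)$ rounds. This is the claimed round bound.

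### 5.2 Analysis of One Iteration

**Lemma 5.1.** *Suppose an iteration with parameter $a$ starts in an $a$-sparse state. With probability at least $1-n^{-10}$, it settles all edges of $R$ and ends in an $(a/2)$-sparse state.*

Fix the state at the start of the iteration, and fix a large set $S$ of size $m$. Let $A_S$ be the set of alive edges inside $S$, so $|A_S|\le am$. Let $R_S=R\cap A_S$. We first show that the sample is sparse enough to be recovered.

**Claim 5.2.** $\Pr(|R_S|\ge8km)\le e^{-8km}$.

*Proof.* Apply part 1 of Proposition 2.7 with $\mu=km\ge p|A_S|$. The independence suffices because $10kn\ge8km+2$. ∎

Next we show that the sample rules out most edges. Say that an edge set $F$ *spans* an edge $e$ if the endpoints of $e$ are joined by a path in $F$ whose edges all have weight at most $w(e)$. If all edges of $F$ are settled, then so is every edge that $F$ spans.

**Claim 5.3.** *With probability at least $1-2e^{-km/4}$, the set $R_S$ spans all but at most $am/2$ edges of $A_S$.*

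*Proof.* Let $\ell=am/2$, which is an integer. Call a forest $F\subseteq A_S$ *poor* if at least $\ell$ edges of $A_S$ are not spanned by $F$. For each poor forest, fix a set $W_F$ of exactly $\ell$ such edges. Note that $W_F\cap F=\emptyset$.

Suppose $R_S$ leaves more than $\ell$ edges of $A_S$ unspanned. Then $F=\mathrm{MSF}(R_S)$ is poor. Since $F$ spans every edge of $R_S$, no edge of $W_F$ is sampled. So it suffices to bound the probability that, for some poor forest $F$, all of $F$ is sampled and none of $W_F$ is.

Fix a poor forest $F$ with $f<m$ edges. It is entirely sampled with probability $p^f$. Conditioned on this, the other pairs are sampled with probability $p$ and with $(10kn-f)$-wise independence. Apply part 2 of Proposition 2.7 with $\mu=p\ell=km/2$, which is allowed because $10kn-f\ge4km+2$. It shows that $W_F$ is missed with probability at most $2e^{-km/2}$.

Summing over all poor forests, the failure probability is at most
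$$2e^{-km/2}\sum_{f<m}\binom{am}{f}p^f\;\le\;2e^{-km/2}\sum_{f<m}\frac{(km)^f}{f!}\;\le\;2e^{-km/2}(ek)^m\;\le\;2e^{-km/4}.$$
The last step uses $ek\le e^{k/4}$, which holds for $k\ge16$. ∎

*Proof of Lemma 5.1.* By Proposition 2.8, there are at most $nD^{2m}$ large sets of size $m$. The choice of $k$ gives $e^{-km/4}\le D^{-2m}e^{-10m}$. So the probability that some large set violates the conclusion of Claim 5.2 or Claim 5.3 is at most
$$\sum_{m\ge m_0}nD^{2m}\cdot3e^{-km/4}\;\le\;3n\sum_{m\ge m_0}e^{-10m}\;\le\;n^{-10}.$$

Assume no large set does. Since $R\subseteq G_0$, any set that is connected in $R$ and has at least $m_0$ vertices is large. It therefore contains fewer than $8k|S|=\kappa|S|/2$ edges of $R$. This is the promise of Problem 1, so Lemma 3.1 settles all of $R$.

Every edge spanned by $R$ is then settled too. By Claim 5.3, each large set $S$ retains at most $a|S|/2$ alive edges. ∎

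### Concluding the Proof of Lemma 4.2

The initial state is $a_0$-sparse because $a_0\ge D$. Apply Lemma 5.1 inductively, with a union bound over the $O(\log n)$ iterations. With probability at least $1-n^{-9}$, every iteration settles its sample.

In the last iteration $p=1$, so the sample consists of all alive edges, including those in small sets. Hence no edge is alive at the end. ∎

## 6 Settle-Or-Sparsify Lemma

We now prove Lemma 4.1. We first orient the edges and assign ports so that each tail uses few ports. We then apply hub removal twice.

### 6.1 First Step: Assigning Ports

**Lemma 6.1.** *There is a deterministic $O(L)$-round algorithm that gives each edge a tail, a head and a port so that the promises of Problem 2 hold with $d=\Delta L$. Each vertex has at most $L$ ports on its list.*

The algorithm has $L$ stages. After stage $t$, each vertex $v$ has a public *threshold* $\theta_t(v)$, which may be $\infty$. If the threshold is finite, $v$ also has a public *center* $c_t(v)\in V$. Let $C_t$ be the set of these centers.

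Initially $\theta_0(v)=0$ and $c_0(v)=v$. An edge $uv$ is *open in stage $t$* if
$$w(uv)>\max\{\theta_{t-1}(u),\theta_{t-1}(v)\}.$$
Both endpoints of an open edge have centers from stage $t-1$.

> **Algorithm 4.** Stage $t$ of port assignment.
>
> 1. Each vertex $v$ scans its open edges $vx$ by increasing weight, until it has seen $\Delta$ distinct centers $c_{t-1}(x)$.
>    - If it sees $\Delta$ centers, it *claims* them and sets $\theta_t(v)$ to the weight of the last edge scanned.
>    - Otherwise it claims nothing and sets $\theta_t(v)=\infty$.
>
>    It broadcasts $\theta_t(v)$. The vertices with finite thresholds are then ordered by the pair $(\theta_t(v),v)$.
> 2. Each vertex $x$ considers its open edges $vx$ with $w(vx)\le\theta_t(v)<\infty$. If there are any, it reveals the one whose endpoint $v$ comes first in the order. The *winner* of a center $c$ is the first vertex so named by any $x$ with $c_{t-1}(x)=c$.
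> 3. A vertex $v$ with a finite threshold announces that it is a *root* if it wins all the centers it claims. Otherwise it reveals a scanned edge $vx$ such that the winner of $c_{t-1}(x)$ is some $v'\neq v$, and $v'$ becomes its *parent*.
> 4. For each $v$ with a finite threshold, $c_t(v)$ is the root reached from $v$ by following parents.

Each stage takes three rounds. The winner of a center is exactly its first claimant in the order. Thus a parent always precedes its child, and the last step is well defined. All winners, parents and centers are public.

**Claim 6.2.** *If $\theta_t(v)<\infty$, then $v\sim_{\theta_t(v)}c_t(v)$ after stage $t$.*

*Proof.* We use induction on $t$. The case $t=0$ is trivial.

Suppose $v$ has parent $v'$, obtained through the edge $vx$ and the center $c=c_{t-1}(x)$. Since $v'$ wins $c$, some $x'$ with $c_{t-1}(x')=c$ revealed an open edge $v'x'$ with
$$w(v'x')\le\theta_t(v')\le\theta_t(v).$$
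Also $w(vx)\le\theta_t(v)$. Both edges are open, so $\theta_{t-1}(x)$ and $\theta_{t-1}(x')$ are smaller than $\theta_t(v)$. With $\lambda=\theta_t(v)$, the induction hypothesis gives
$$v\sim_\lambda x\sim_\lambda c\sim_\lambda x'\sim_\lambda v'.$$
Thresholds do not increase along parent pointers. Repeating the argument therefore connects $v$ to its root under $\sim_\lambda$. ∎

**Claim 6.3.** *Every vertex $v$ has $\theta_L(v)=\infty$.*

*Proof.* In stage $t$, each root wins $\Delta$ centers of $C_{t-1}$, and each center has at most one winner. Hence $|C_t|\le|C_{t-1}|/\Delta$, and so $|C_L|\le n/\Delta^L<1$. A vertex with a finite threshold would have a center in $C_L$. ∎

*Proof of Lemma 6.1.* Run the $L$ stages. For an edge $e$, let $t\geq 1$ be the first stage in which some endpoint $v$ satisfies $w(e)\le\theta_t(v)$. Such a stage exists by Claim 6.3, and by minimality $e$ is open in it.

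Make $v$ the tail, choosing the smaller name if both endpoints qualify. Let $x$ be the head. Give $e$ the port $(t,c_{t-1}(x))$, whose anchor is $c_{t-1}(x)$. Both endpoints can compute all of this, and there are at most $nL\le n^2$ ports. We check the three promises.

- (i) follows from Claim 6.2, because $\theta_{t-1}(x)<w(e)$.
- (ii) holds because the open edges of $v$ with weight at most $\theta_t(v)$ reach at most $\Delta$ centers. Over all stages, $v$ uses at most $\Delta L$ ports.
- (iii) holds with the list of ports $(t,c_{t-1}(x))$, over all $t\in[L]$ with $\theta_{t-1}(x)<\infty$. Its length is at most $L\le\log n+1$. ∎

### 6.2 Second Step: Bounding Both Degrees

Apply Lemma 3.2 to the assignment of Lemma 6.1, with $d_1=\Delta L$. If it succeeds, each vertex is the head of fewer than $d_1^2$ alive edges for each of its at most $L$ ports. Every vertex thus has alive in-degree at most
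$$d_2:=Ld_1^2=\Delta^2L^3.$$

Out-degrees may still be large, since a tail can have many edges with the same port. To bound them, reverse every alive edge. Let the port of an edge be its new head, and let each vertex be its own anchor.

Promises (i) and (iii) now hold trivially. Promise (ii) holds with $d=d_2$, because the new out-degrees are the old in-degrees. Apply Lemma 3.2 again. If it succeeds, every new in-degree is less than $d_2^2$.

### Concluding the Proof of Lemma 4.1

Both applications of Lemma 3.2 succeed with probability at least $1-2n^{-10}$. In that case, every vertex has at most
$$d_2+d_2^2\le2\Delta^4L^6$$
alive edges. Since $d_1,d_2\ge\Delta$, each application takes $O(L)$ rounds, as does Lemma 6.1. This proves Lemma 4.1 and, together with Lemma 4.2, Theorem 1. ∎
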